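# The support of a Grothendieck polynomial: explicit inequalities and the coefficient-sum conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the support of every ordinary and double Grothendieck polynomial by inequalities whose bounds are ranks of explicit matrices built from the Rothe diagram. The key step identifies the top-degree component, up to a scalar, with the degree polynomial of the Borel sweep of the matrices supported on the diagram. We then prove, for all permutations, the last of the six conjectures of Mészáros, Setiabrata and St. Dizier: the coefficients of the monomials dividing a top-degree monomial sum to 1. We also obtain a randomized polynomial-time test for the nonvanishing of a coefficient.

## 1. Introduction

For $w\in S_n$, let $\mathfrak G_w(x;y)$ be the double Grothendieck polynomial and let $\mathfrak G_w(x)=\mathfrak G_w(x;0)$. Write $\mathfrak G_w^{\rm top}$ for the top-degree component of $\mathfrak G_w(x)$. We call the elements of its support the *top exponents* of $w$. For $\alpha\in\mathbb N^n$ and $S\subseteq[n]$, put $\alpha(S)=\sum_{i\in S}\alpha_i$. Vectors are compared componentwise.

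### Previous results

Mészáros, Setiabrata and St. Dizier [MSS] made six conjectures about $\mathfrak G_w(x)$. They proved Conjectures 1.1–1.4, which concern the support, for Grassmannian permutations, and Conjectures 1.1 and 1.6 for fireworks permutations. The best results now known are as follows.

* **Convexity.** Nguyen-Dang and Wang [NW] proved that the support of $\mathfrak G_w(x)$ is the set of lattice points of a generalized polymatroid. This settles Conjectures 1.1–1.4. Cid-Ruiz [C] extended the result to $\mathfrak G_w(x;y)$.

* **Identifying the polytope.** These convexity theorems do not evaluate the upper bounds that define the polytope. To my knowledge, the polytope has been identified only for special families, including Grassmannian [EY], vexillary [HMSS] and fireworks [CS] permutations, and permutations with zero-one Schubert polynomial [CCMM2]. For general $w$, the lowest-degree part of the support is known [FMS, CCMM1], as are the degree and the leading monomial [PSW].

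* **Coefficients.** Conjecture 1.5 was proved by Pechenik and Satriano [PS]. Conjecture 1.6 asserts that, for every top exponent $\beta$, the coefficients of the monomials dividing $x^\beta$ sum to 1. It is known for fireworks permutations and for the classes treated in [CFY, DFL], and it follows from [PS] when the Schubert polynomial is zero-one. The coefficient questions of [MSS] are explicitly left aside in [NW].

* **Algorithms.** Nonvanishing of a coefficient of a Schubert polynomial can be decided in polynomial time [ARY].

### New results

Let $V$ be the space of complex $n\times n$ matrices. For $D\subseteq[n]^2$, let $V_D$ be the subspace of matrices supported on $D$. Let $\pi_S$ be the projection onto the rows in $S$. Let $\mathfrak b$ be the algebra of upper triangular matrices and $B$ its group of units. Set

$$D(w)=\{(i,j): j<w(i),\ i<w^{-1}(j)\},\qquad N_w=V_{D(w)}.$$

For generic $b,c\in B$ and generic $A\in N_w$, define

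$$U_w(S)=\dim\pi_S(bN_w+\mathfrak bA),\qquad L_w(S,T)=\dim\big(bN_wc^{\top}\cap V_{S\times T}\big),$$

and put $L_w(S)=L_w(S,[n])$.

**Theorem A.** *For every $w\in S_n$, the monomial $x^\alpha y^{\alpha'}$ occurs in $\mathfrak G_w(x;y)$ if and only if, for all $S,T\subseteq[n]$,*

$$\alpha(S)\le U_w(S),\qquad \alpha'(T)\le U_{w^{-1}}(T),\qquad \alpha(S)+\alpha'(T)\ge L_w(S,T).$$

*In particular,*

$$\operatorname{supp}\mathfrak G_w(x)=\{\alpha\in\mathbb N^n:\ L_w(S)\le\alpha(S)\le U_w(S)\ \text{ for all } S\subseteq[n]\}.$$

*These inequalities also define the Newton polytope of $\mathfrak G_w(x)$, and $U_w(S)$ is the degree of $\mathfrak G_w(x)$ in the variables $x_i$, $i\in S$.*

The last assertion extends the degree formula of [PSW] to every subset of the variables.

The upper bounds come from the irreducible variety

$$Y_w=\overline{\{bA: b\in B,\ A\in N_w\}}\subseteq V .$$

For an irreducible closed $Z\subseteq V=(\mathbb C^n)^n$, with one factor for each row, let $\bar Z$ be its closure in $(\mathbb P^n)^n$. Its *degree polynomial* is $\delta_Z=\sum_\alpha\big(\int_{\bar Z}t^\alpha\big)x^\alpha$, where $t_i$ is the hyperplane class of the $i$th factor.

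**Theorem B.** *$\mathfrak G_w^{\rm top}$ is a nonzero integer multiple of $\delta_{Y_w}$.*

**Theorem C.** *Write $\mathfrak G_w(x;y)=\sum_\alpha C_\alpha(y)x^\alpha$. If $\beta\in\mathbb N^n$ is greater than or equal to some top exponent of $w$, then*

$$\sum_{\alpha\le\beta}C_\alpha(y)=1\qquad\text{identically in } y.$$

Setting $y=0$ proves [MSS, Conjecture 1.6] for all permutations. Summing the coefficients of the $y^{\alpha'}$ with $\alpha'\le\beta'$ proves its double version, which was also proposed in [MSS].

**Corollary D.** *Given $w,\alpha,\alpha'$, deciding whether $x^\alpha y^{\alpha'}$ occurs in $\mathfrak G_w(x;y)$ is in $\mathsf{RP}$, that is, randomized polynomial time with one-sided error.*

The function $U_w$ is given as a generic rank. I do not obtain a counting rule for it or a deterministic polynomial-time algorithm.

The proofs do not rely on [NW] or [C], but they share two ideas with those papers. Reciprocal polynomials, used in Section 3, also appear in [NW]. Section 4 uses Brion's vanishing argument [B2], and Proposition 4.2 is a form of Cid-Ruiz's interval property [C, §4]. I prove it directly because the same construction yields the formula for $L_w$.

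## 2. Background

Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$ and $\bar\partial_if=\partial_i((1-x_{i+1})f)$. The Grothendieck polynomials are determined by

$$\mathfrak G_{w_0}=\prod_{i+j\le n}(x_i+y_j-x_iy_j),\qquad \bar\partial_i\mathfrak G_w=\mathfrak G_{w'},$$

where $w'$ is obtained from $w$ by sorting the entries in positions $i,i+1$ into increasing order. Write $\ell=\ell(w)$. We use the following known facts.

**(F1) Pipe dreams** [FK, KM]. Identify a pipe dream with its set of crosses. Then

$$\mathfrak G_w(x;y)=\sum_{Q\in PD(w)}(-1)^{|Q|-\ell}\prod_{(i,j)\in Q}(x_i+y_j-x_iy_j),$$

and transposition maps $PD(w)$ onto $PD(w^{-1})$. Let $\operatorname{wt}Q=(\operatorname{row}Q,\operatorname{col}Q)\in\mathbb N^{2n}$ count the crosses in each row and column. The support of $\mathfrak G_w(x)$ is $\{\operatorname{row}Q: Q\in PD(w)\}$.

**(F2) Top degree** [PSW]. Let $\operatorname{lis}_h$ be the greatest length of an increasing subsequence of $w$ starting at position $h$. Then

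$$\deg\mathfrak G_w(x)=\operatorname{raj}(w):=\sum_{h=1}^n(n-h+1-\operatorname{lis}_h).$$

Moreover, the top-degree component of $\mathfrak G_w(x;y)$ is a polynomial in $x$ times a polynomial in $y$. Hence, if $\beta$ and $\beta'$ are top exponents of $w$ and $w^{-1}$, some $Q\in PD(w)$ has weight $(\beta,\beta')$.

**(F3) Matrix Schubert varieties** [Fu, KM]. Let $X_w=\overline{B^\top wB}\subseteq V$, where the matrix $w$ has its ones at $(i,w(i))$. This variety has codimension $\ell$ and rational singularities, so it is Cohen–Macaulay. If the $(i,j)$ coordinate has weight $p_iq_j$, the Hilbert series of $\mathbb C[X_w]$ is $\mathfrak G_w(1-p;1-q)/\prod_{i,j}(1-p_iq_j)$.

**(F4) Positivity of multidegrees** [CCLMZ, Theorem A]. The monomial $x^\alpha$ occurs in $\delta_Z$ if and only if $|\alpha|=\dim Z$ and $\alpha(S)\le\dim\pi_S(Z)$ for all $S$.

**(F5) Rado's theorem** [R]. Let $F_k$ be finitely many subspaces of a finite-dimensional complex vector space, and let $a_k\in\mathbb N$. The largest dimension spanned by a family consisting of $a_k$ vectors from each $F_k$ is

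$$\min_J\Big(a(J)+\dim\sum_{k\notin J}F_k\Big).$$

## 3. The Borel sweep and the upper inequalities

The differential of $(b,A)\mapsto bA$ has image $bN_w+\mathfrak bA=b(N_w+\mathfrak bA)$. By generic smoothness,

$$U_w(S)=\dim\pi_S(Y_w).\tag{1}$$

**Lemma 3.1.** *For generic $A\in N_w$, we have $\dim(N_w+\mathfrak bA)=\operatorname{raj}(w)$. Hence $\dim Y_w=\deg\mathfrak G_w(x)$.*

*Proof.* The space $N_w+\mathfrak bA$ is a direct sum over the rows. Its $h$th summand is spanned by the coordinate vectors allowed in row $h$ of $D(w)$, together with the rows of $A$ below row $h$.

Let $\Pi=\{p>h: w(p)>w(h)\}$, partially ordered by $p\prec q$ if $p<q$ and $w(p)>w(q)$. Row $h$ of $D(w)$ occupies the $n-h-|\Pi|$ columns $w(q)$ with $q>h$ and $q\notin\Pi$. Delete these columns from the rows of $A$ below row $h$. The remaining nonzero entries are independent generic numbers, in the positions $(p,w(q))$ with $p\prec q$ in $\Pi$.

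The rank of this matrix is the largest number of such positions that lie in distinct rows and distinct columns. A choice of $k$ such positions is the same as a partition of $\Pi$ into $|\Pi|-k$ chains, the positions recording consecutive elements of the chains. Antichains of $\Pi$ are increasing subsequences, so the largest antichain has size $\operatorname{lis}_h-1$. By Dilworth's theorem, the rank is $|\Pi|-\operatorname{lis}_h+1$.

The $h$th summand therefore has dimension $n-h+1-\operatorname{lis}_h$. Sum over $h$ and apply (F2). ∎

Let $Z\subseteq V$ be irreducible, closed, and stable under left multiplication by $B$. Let $[Z]\in\mathbb Z[t_1,\dots,t_n]$ be its multidegree, where the coordinates in row $i$ have weight $t_i$. The multihomogeneous ideal of $\bar Z$ is generated by the ideal of $Z$, and $[Z]$ has degree at most $n$ in each variable. Therefore

$$[Z]=(t_1\cdots t_n)^n\,\delta_Z(t_1^{-1},\dots,t_n^{-1}).\tag{2}$$

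Let $P_i$ be the parabolic subgroup generated by $B$ and $s_i$. We need two standard properties of multidegrees. Here $\partial_i$ acts on the variables $t$.

* **(M1)** If a coordinate $z$ in row $i$ does not vanish identically on $Z$, then $t_i[Z]$ is an integer combination of the multidegrees of the components of $Z\cap\{z=0\}$.
* **(M2)** The set $P_iZ$ is closed and irreducible, and $\partial_i[Z]$ is an integer multiple, possibly zero, of $[P_iZ]$.

For (M2), see [J, B1]. It follows by pushing forward the fundamental class along the proper map $P_i\times^BZ\to V$. Localization on $P_i/B\cong\mathbb P^1$ evaluates this pushforward as $\pm\partial_i[Z]$.

Let $\mathcal I_w\subseteq\mathbb Z[t]$ be the ideal generated by the $[Z]$, where $Z$ ranges over the irreducible closed $B$-stable subsets of $Y_w$. Put

$$H_w=(t_1\cdots t_n)^n\,\mathfrak G_w(t_1^{-1},\dots,t_n^{-1}).$$

**Proposition 3.2.** *$H_w\in\mathcal I_w$.*

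*Proof.* We use descending induction on length. For $w_0$, the space $N_{w_0}$ is $B$-stable and $H_{w_0}=\prod_it_i^{\,i}=[Y_{w_0}]$.

Otherwise, let $i$ be the *first* ascent of $w$. Put $u=ws_i$ and $k=w(i)$. Substituting $x=1/t$ in $\mathfrak G_w=\bar\partial_i\mathfrak G_u$ gives

$$H_w=\partial_i\big((1-t_{i+1})\,t_iH_u\big).$$

It therefore suffices to show that $\partial_i\mathcal I_w\subseteq\mathcal I_w$ and $t_i\mathcal I_u\subseteq\mathcal I_w$.

*First inclusion.* Since $w(i)<w(i+1)$, every column used by row $i$ of $D(w)$ is also used by row $i+1$. So $N_w$ is stable under the group $G$ of operations adding a multiple of row $i$ to row $i+1$. As $BG$ is dense in $P_i$, we get $P_iN_w\subseteq Y_w$, and hence $P_iY_w=Y_w$. The inclusion now follows from (M2) and the identity $\partial_i(g[Z])=(\partial_ig)[Z]+(s_ig)\,\partial_i[Z]$.

*Second inclusion.* The diagram $D(u)$ is obtained from $D(w)$ by exchanging rows $i$ and $i+1$ and then adding the box $(i,k)$. Because $i$ is the first ascent, $u(1),\dots,u(i)$ all exceed $u(i+1)=k$. Thus column $k$ of $D(u)$ consists exactly of the rows $1,\dots,i$.

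It follows that column $k$ of every matrix in $Y_u$ vanishes below row $i$. Consequently the set $Y'=\{M\in Y_u: M_{ik}=0\}$ is $B$-stable. Its irreducible components are $B$-stable too, since $B$ is connected, and the same holds for $Z\cap Y'$ for every closed $B$-stable $Z$.

Let $\kappa:V\to V$ set the $(i,k)$ entry to zero. For $b\in B$ and $A\in N_u$, we have $\kappa(bA)=bA'$, where $A'$ agrees with $A$ outside column $k$, and column $k$ of $A'$ is supported on rows $1,\dots,i-1$. Thus $A'\in s_iN_w$, and so $\kappa(bA)\in P_iN_w\subseteq Y_w$. By continuity, $\kappa(Y_u)\subseteq Y_w$. In particular, $Y'\subseteq Y_w$.

Now let $[Z]$ be a generator of $\mathcal I_u$. If $Z\subseteq Y'$, then $[Z]\in\mathcal I_w$. Otherwise, (M1) expresses $t_i[Z]$ through the components of $Z\cap Y'$, whose multidegrees lie in $\mathcal I_w$. In both cases $t_i[Z]\in\mathcal I_w$. ∎

**Proof of Theorem B.** By Lemma 3.1, the lowest nonzero homogeneous component of $H_w$ has degree $n^2-\dim Y_w=\deg[Y_w]$. Every generator of $\mathcal I_w$ other than $[Y_w]$ has larger degree. By Proposition 3.2, this component is a nonzero integer multiple of $[Y_w]$. Now apply (2). ∎

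**Corollary 3.3.** *For $\alpha\in\mathbb N^n$, the following are equivalent:*

1. *$\alpha\le\beta$ for some $\beta\in\operatorname{supp}\mathfrak G_w(x)$;*
2. *$\alpha(S)\le U_w(S)$ for all $S$;*
3. *$\alpha\le\beta$ for some top exponent $\beta$.*

*Moreover, the maximum of $\beta(S)$ over the support is $U_w(S)$.*

*Proof.* Every monomial of $H_w$ is divisible by a monomial of some generator $[Z]$ of $\mathcal I_w$. So every $\beta$ in the support satisfies $\beta\le\gamma$ for some $\gamma\in\operatorname{supp}\delta_Z$ with $Z\subseteq Y_w$. By (F4) and (1), $\beta(S)\le\dim\pi_S(Z)\le U_w(S)$. This proves that 1 implies 2.

The function $U_w$ records the dimensions of the projections of a linear space, so it is an integral polymatroid rank function. By Theorem B, (F4) and (1), the top exponents are exactly the integer bases of this polymatroid. Every integer point of an integral polymatroid lies below an integer base, so 2 implies 3. For each $S$, some integer base satisfies $\beta(S)=U_w(S)$, which gives the last assertion. Clearly 3 implies 1. ∎

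## 4. Proof of Theorem A

Fix $a=(\alpha,\alpha')\in\mathbb N^{2n}$, and let $g_a$ be the coefficient of $x^\alpha y^{\alpha'}$ in $\mathfrak G_w(x;y)$. Set

$$\mathbb P=\prod_i\mathbb P^{\alpha_i}\times\prod_j\mathbb P^{\alpha'_j},\qquad \mathcal V=\bigoplus_{i,j}\mathcal O(e_i+e'_j),\qquad \Gamma=H^0(\mathbb P,\mathcal V),$$

where $e_i,e'_j$ form the standard basis of $\mathbb Z^{2n}$. The value of $\sigma\in\Gamma$ at a point is a matrix, defined up to scaling of rows and columns. We can therefore define

$$\mathcal W=\{(\sigma,z)\in\Gamma\times\mathbb P:\sigma(z)\in X_w\}.$$

The bundle $\mathcal V$ is globally generated. Hence, locally over $\mathbb P$, the scheme $\mathcal W$ is the product of $X_w$ with a smooth variety. It is irreducible, has codimension $\ell$, and has rational singularities.

Let $W\subseteq\mathbb P$ be the fibre of $\mathcal W$ over a general $\sigma$. If $\mathcal W\to\Gamma$ is not dominant, then $W$ is empty. Otherwise $W$ has pure codimension $\ell$ and rational singularities, by Bertini's theorem in characteristic zero. In that case, any prescribed dense open subset of $\mathcal W$ meets the general fibre.

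**Proposition 4.1.** *$W\ne\varnothing$ if and only if $\alpha(S)+\alpha'(T)\ge L_w(S,T)$ for all $S,T$.*

*Proof.* Apply generic smoothness to the smooth dense open subset of $\mathcal W$ on which $\sigma(z)\in B^\top wB$. It shows that $\mathcal W\to\Gamma$ is dominant if and only if some section meets this orbit transversally at some point $z$.

Choose affine coordinates $\xi_i\in\mathbb C^{\alpha_i}$ and $\xi'_j\in\mathbb C^{\alpha'_j}$ centred at $z$. The $(i,j)$ entry of a section is an arbitrary function that is affine-linear in each of $\xi_i$ and $\xi'_j$. So the value $M=\sigma(z)$ is arbitrary. Independently of $M$, the partial derivatives at $z$ are $\alpha_i$ arbitrary matrices supported on row $i$, for each $i$, and $\alpha'_j$ arbitrary matrices supported on column $j$, for each $j$. Transversality means that these matrices span the normal space to $X_w$ at $M$.

Identify the conormal space at $M$ with a subspace $N(M)\subseteq V$ through the entrywise pairing. In the normal space, the span of the rows outside $S$ and the columns outside $T$ has codimension $\dim(N(M)\cap V_{S\times T})$. By (F5), transversality at $M$ can be achieved if and only if

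$$\alpha(S)+\alpha'(T)\ge\dim\big(N(M)\cap V_{S\times T}\big)\quad\text{for all } S,T.$$

The tangent space at the permutation matrix is $\mathfrak b^\top w+w\mathfrak b$, which consists of the matrices vanishing on $D(w)$. Hence $N(w)=N_w$. For $M=(b^\top)^{-1}wc^{-1}$ it follows that $N(M)=bN_wc^\top$. Generic $b,c$ minimize all the right-hand sides simultaneously, and the minima are the numbers $L_w(S,T)$. ∎

**Proposition 4.2.** *$g_a\neq0$ if and only if $W\ne\varnothing$ and $a\le\operatorname{wt}Q$ for some $Q\in PD(w)$.*

*Proof.* Let $R=\mathbb C[V]$, where the $(i,j)$ coordinate has degree $e_i+e'_j$. The section $\sigma$ pulls graded $R$-modules back to sheaves on $\mathbb P$, with $\sigma^*R(d)=\mathcal O(d)$.

The minimal free resolution of $\mathbb C[X_w]$ has length $\ell$. By the local product structure, it pulls back to a resolution of $\mathcal O_{\mathcal W}$. By generic flatness, this restricts to a resolution of $\mathcal O_W$. By (F3), the class of $\mathcal O_W$ in $K(\mathbb P)$ is $\mathfrak G_w(x;y)$, where $x_i$ and $y_j$ denote the classes of the structure sheaves of hyperplanes in the factors.

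Since $\chi(\mathbb P^m,\mathcal O(-1))$ is 1 for $m=0$ and 0 for $m>0$, we get

$$g_a=\chi\big(W,\mathcal O(-\mathbf 1)\big).$$

In particular, $g_a\neq0$ forces $W\neq\varnothing$. By (F1), it also forces $a\le\operatorname{wt}Q$ for some $Q$.

Conversely, suppose that $W\ne\varnothing$ and $a\le d:=\operatorname{wt}Q$. Let $E=\operatorname{Ext}^\ell_R(\mathbb C[X_w],R)$. This is a shift of the canonical module, so it is torsion-free over $\mathbb C[X_w]$. Dualizing the resolution gives $\omega_W=\sigma^*E\otimes\mathcal O(-a-\mathbf 1)$. Kodaira vanishing holds for varieties with rational singularities. Together with Serre duality, it gives

$$|g_a|=h^0\big(W,\sigma^*E\otimes\mathcal O(-a)\big).\tag{3}$$

By the dual resolution and (F1), the Hilbert series of $E$ is

$$\frac{(-1)^\ell\,\mathfrak G_w(1-p^{-1};1-q^{-1})}{\prod_{i,j}(1-p_iq_j)}=\sum_{Q'\in PD(w)}\ \prod_{(i,j)\in Q'}\frac1{p_iq_j}\prod_{(i,j)\notin Q'}\frac1{1-p_iq_j}.$$

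Every summand expands with nonnegative coefficients. The summand $Q'=Q$ shows that $E$ has a nonzero element $\eta$ of degree $-d$.

By torsion-freeness, $\eta$ is nonzero in the fibres of $E$ over a dense open subset of $X_w$. Since $\sigma$ is general, the section $\sigma^*\eta$ of $\sigma^*E\otimes\mathcal O(-d)$ is nonzero at some point of $W$. Because $d\ge a$, some section of $\mathcal O(d-a)$ does not vanish at that point. The product of the two sections shows that (3) is positive. ∎

**Proof of Theorem A.** We claim that $a\le\operatorname{wt}Q$ for some $Q\in PD(w)$ if and only if $\alpha(S)\le U_w(S)$ and $\alpha'(T)\le U_{w^{-1}}(T)$ for all $S,T$. The forward direction follows from (F1) and Corollary 3.3. For the converse, Corollary 3.3 provides top exponents $\beta\ge\alpha$ of $w$ and $\beta'\ge\alpha'$ of $w^{-1}$, and (F2) provides a pipe dream of weight $(\beta,\beta')$.

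Propositions 4.1 and 4.2 now give the support of $\mathfrak G_w(x;y)$. For $\mathfrak G_w(x)$, take $\alpha'=0$ and note that $L_w(S,T)\le L_w(S)$. The statement about degrees is part of Corollary 3.3.

It remains to show that the inequalities for $\mathfrak G_w(x)$ define an integral polytope. By [Fr, Theorem 14.2.10], it suffices to check that $(L_w,U_w)$ is a paramodular pair. The function $U_w$ is submodular, and $L_w(S)=\ell-\dim\pi_{[n]\setminus S}(bN_w)$ is supermodular. For $I,J\subseteq[n]$, we have

$$L_w(J)-L_w(J\setminus I)=\dim\pi_{I\cap J}\big(bN_w\cap V_{J\times[n]}\big),$$

$$U_w(I)-U_w(I\setminus J)=\dim\pi_{I\cap J}\big((bN_w+\mathfrak bA)\cap\ker\pi_{I\setminus J}\big).$$

The first space is contained in the second. This gives the remaining condition, $U_w(I)-L_w(J)\ge U_w(I\setminus J)-L_w(J\setminus I)$. ∎

**Example.** For $w=15324$, we have $D(w)=\{(2,2),(2,3),(2,4),(3,2)\}$. A matrix in $Y_w$ has arbitrary entries in positions $(1,2),(2,2),(3,2)$, a singular block in rows $1,2$ and columns $3,4$, and zeros elsewhere. Hence $\delta_{Y_w}=x_1x_2x_3(x_1^2x_2+x_1x_2^2)$, which equals $\mathfrak G_w^{\rm top}$. The inequalities of Theorem A reduce to

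$$\alpha_1,\alpha_2\le3,\qquad \alpha_3\le1,\qquad \alpha_4=\alpha_5=0,\qquad \alpha_1+\alpha_2\le5,\qquad |\alpha|\ge4.$$

Their 14 solutions in $\mathbb N^5$ are the 14 exponents listed in [MSS].

## 5. Proof of Theorem C

We show that setting some of the $x$-variables equal to 1 lowers the degree by at least the full degree of $\mathfrak G_w$ in those variables. The theorem then follows by inclusion–exclusion.

Let $I\subseteq[n]$, and let $u:I\to[n]$ be injective. Let $\hat u\in S_n$ list the values of $u$ in order of position, followed by the unused values in increasing order. Put

$$D(u)=\{(p,k)\in I\times[n]:\ k<u(p),\ k\notin u(I\cap[p])\},\qquad N_u=V_{D(u)}.$$

The rows of $D(\hat u)$ after the first $|I|$ are empty, and $D(u)$ is $D(\hat u)$ with its first $|I|$ rows relabelled by $I$. Since $\hat u$ has no descent after position $|I|$, the polynomial $\mathfrak G_{\hat u}(x;y)$ involves only the first $|I|$ of the $x$-variables. Relabel these by $I$, and call the result $\mathfrak G_u$.

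Let $\mathfrak b_I\subseteq\mathfrak b$ consist of the matrices supported on $I\times I$. Let $B_I$ be the group of invertible upper triangular $I\times I$ matrices. It acts on $V_{I\times[n]}$ by left multiplication.

Fix $j\in I$. For $p\in I$ with $p>j$, let $m(p)$ be the position in $I\cap[j,p-1]$ at which $u$ is largest. Define $v:I\setminus\{j\}\to[n]$ by

$$v(p)=\begin{cases}u(p)&\text{if } p<j,\\ \min\{u(p),u(m(p))\}&\text{if } p>j.\end{cases}$$

Thus $v$ is obtained by one pass of bubble sort starting at position $j$, after which the value carried to the end is discarded. In particular, $v$ is injective.

**Lemma 5.1.**

(a) *$\mathfrak G_u|_{x_j=1}=\mathfrak G_v$.*

(b) *There is a dominant rational map $B_I\dashrightarrow B_{I\setminus\{j\}}$, $b\mapsto b'$, such that $b'N_v\subseteq bN_u$.*

*Proof.* (a) After relabelling, we may assume that $I$ is an initial segment. For any polynomial $f$, the definition of $\bar\partial_i$ gives

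$$(\bar\partial_if)(\dots,z,1,\dots)=f(\dots,1,z,\dots),$$

where positions $i$ and $i+1$ are displayed. Therefore

$$\mathfrak G_{\hat u}(z_1,\dots,z_{j-1},1,z_j,\dots,z_{n-1};y)=(\bar\partial_{n-1}\cdots\bar\partial_j\mathfrak G_{\hat u})(z_1,\dots,z_{n-1},1;y).$$

These operators perform one pass of bubble sort on $\hat u$. The pass leaves the values of $v$ in the first $|I|-1$ positions and inserts the carried value into the increasing tail. The result is $\hat v$. Since $\mathfrak G_{\hat v}$ does not involve $x_n$, part (a) follows.

(b) Suppose that $b_{jp}\ne0$ for all $p\in I$ with $p\ge j$. Let $e_p$ denote the standard basis vectors of $\mathbb C^I$, and define

$$f_p=e_p\quad(p<j),\qquad f_p=e_p-\frac{b_{jp}}{b_{j,m(p)}}\,e_{m(p)}\quad(p>j).$$

The vector $bf_p$ has $j$th coordinate zero, is supported on indices at most $p$, and has $p$th coordinate $b_{pp}\ne0$. So the vectors $bf_p$ are the columns of a matrix $b'\in B_{I\setminus\{j\}}$.

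To prove dominance, fix row $j$ of $b$ and take $b_{ij}=0$ for $i<j$. Then $b'=b^\circ F$, where $b^\circ$ is $b$ with row and column $j$ deleted, and $F$ is a fixed unitriangular matrix. As $b^\circ$ is arbitrary, every $b'$ occurs.

Since $b'e_p=bf_p$, the containment follows once we show that $f_p$ is supported on column $k$ of $D(u)$ whenever $(p,k)\in D(v)$. This is clear for $p<j$.

Let $p>j$. Both $u(p)$ and $u(m(p))$ are at least $v(p)>k$. The values of $u$ at positions up to $p$ are the values of $v$ at positions up to $p$, together with $\max\{u(p),u(m(p))\}$. None of them equals $k$. Hence $(p,k)$ and $(m(p),k)$ both lie in $D(u)$, as required. ∎

For $S\subseteq[n]$, let $\mathfrak G_w^S$ be the result of setting $x_j=1$ in $\mathfrak G_w(x;y)$ for all $j\notin S$.

**Proposition 5.2.** *We have $\mathfrak G_w^\varnothing=1$, and for every $S$,*

$$\deg_x\mathfrak G_w^S\le U_w([n])-U_w([n]\setminus S).$$

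*Proof.* Apply Lemma 5.1 successively to the elements outside $S$. This gives an injection $v:S\to[n]$ with $\mathfrak G_w^S=\mathfrak G_v$. If $S=\varnothing$, then $\hat v$ is the identity and $\mathfrak G_v=1$. In general, (F1) and (F2) give $\deg_x\mathfrak G_v\le\operatorname{raj}(\hat v)$.

Fix a generic $b\in B$. Dominant rational maps can be composed, so Lemma 5.1(b) gives $b'\in B_S$ with

$$b'N_v\subseteq K:=bN_w\cap V_{S\times[n]}.$$

For every $M\in bN_w$, we have

$$K+\mathfrak b_SM\ \subseteq\ (bN_w+\mathfrak bM)\cap\ker\pi_{[n]\setminus S}.\tag{4}$$

If $M=bA$, then $\mathfrak bM=\mathfrak bA$. So for generic $M$, the right side of (4) has dimension $U_w([n])-U_w([n]\setminus S)$. The dimension of the left side is the rank of a matrix depending polynomially on $M$, so it is largest for generic $M$. Therefore

$$\dim(K+\mathfrak b_SM)\le U_w([n])-U_w([n]\setminus S)\qquad\text{for every } M\in bN_w.$$

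Now take $M=b'A'$, with $A'$ generic in $N_v$. Then $K+\mathfrak b_SM$ contains $b'(N_v+\mathfrak b_SA')$. By Lemma 3.1 applied to $\hat v$, this space has dimension $\operatorname{raj}(\hat v)$. ∎

**Proof of Theorem C.** Let $\gamma\le\beta$ be a top exponent. Then $|\gamma|=U_w([n])$ and $\gamma([n]\setminus S)\le U_w([n]\setminus S)$. By Proposition 5.2,

$$\deg_x\mathfrak G_w^S\le\gamma(S)\le\beta(S)\qquad\text{for all } S.\tag{5}$$

By inclusion–exclusion,

$$\sum_{\alpha\le\beta}C_\alpha(y)=\sum_{S\subseteq[n]}(-1)^{|S|}\sum_{\substack{\alpha\\ \alpha_i>\beta_i\text{ for all } i\in S}}C_\alpha(y).$$

The inner sum equals the sum of the coefficients, in $\mathfrak G_w^S$, of those $x$-monomials in which each $x_i$ with $i\in S$ has exponent greater than $\beta_i$. If $S\ne\varnothing$, such a monomial has degree greater than $\beta(S)$, so by (5) it does not occur. The term $S=\varnothing$ equals $\mathfrak G_w^\varnothing=1$. ∎

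## 6. Deciding nonvanishing

The test below is in the spirit of the tangent-space tests for Schubert structure constants in [Pu, PR].

**Proof of Corollary D.** By (F1), we may assume that all exponents are less than $n$. Choose $\alpha_i$ generic linear forms on row $i$, for each $i$, and let $\Lambda:V\to\mathbb C^{|\alpha|}$ be the resulting map. Define $\Lambda':V\to\mathbb C^{|\alpha'|}$ in the same way, using $\alpha'_j$ forms on column $j$.

Apply (F5) to the restrictions of these forms. The three families of inequalities in Theorem A become the following conditions, for generic values of all parameters:

1. The map $N_w\oplus\mathfrak b\to\mathbb C^{|\alpha|}$ given by $(X,\xi)\mapsto\Lambda(bX+\xi A)$ is surjective.
2. The same holds with $(w^{-1},\alpha')$ in place of $(w,\alpha)$.
3. The map $N_w\to\mathbb C^{|\alpha|+|\alpha'|}$ given by $X\mapsto(\Lambda,\Lambda')(bXc^\top)$ is injective.

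Each condition says that some minor of a prescribed size, at most $n^2$, is a nonzero polynomial in the parameters. The matrix entries are explicit integer polynomials of degree at most 3 in $O(n^3)$ parameters.

Substitute independent random integers from $\{1,\dots,18n^2\}$ for the parameters, and compute the three ranks exactly. This takes polynomial time. If the monomial does not occur, one of the conditions fails for every substitution. If it occurs, the product of three suitable minors is a nonzero polynomial of degree at most $9n^2$. By the Schwartz–Zippel lemma, all three conditions then hold with probability at least $1/2$. ∎
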